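\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\noindent{\it #1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title[When do inelastic collisions stop Fermi acceleration?]{When do
inelastic collisions stop Fermi acceleration in planar billiards?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth, periodically driven planar billiards with a normal
restitution coefficient $\alpha<1$. It is proved that every trajectory
has bounded energy for an open and dense set of tables, which includes
all driven ovals of positive curvature. Neither weak driving nor a
decorrelation hypothesis is needed. Inelasticity alone is nevertheless
not sufficient. For every $\alpha<1$ we construct a smooth convex table
in which the speed grows as $t^{1/4}$ on an open set of initial
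conditions of infinite measure.
\end{abstract}

\noindent A particle bouncing inside a container with moving walls can
draw an unlimited amount of energy from them. This is Fermi acceleration
(FA) \cite{fermi}. In planar billiards with elastic collisions it
requires no random forcing. Loskutov and collaborators conjectured that
chaos in the static table is enough \cite{lra}, Gelfreich and Turaev
constructed accelerating orbits from hyperbolic orbits of the frozen
tables \cite{gt}, and FA occurs even in the driven ellipse
\cite{lenz,dft}.

Leonel \cite{leonel} asked whether inelastic collisions suffice to stop
this growth. For a one-dimensional stochastic model with amplitude
$\epsilon$ he found numerically that the mean speed saturates at a value
proportional to $\epsilon(1-\alpha)^{-1/2}$. He conjectured that
suppression is general in one dimension and expected it in two
dimensions as well. His map obeys
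$V_{n+1}\le\alpha V_n+(1+\alpha)\epsilon$, which bounds every orbit. In
the plane there is no such contraction. Only the normal velocity is
damped, so a fast particle that meets the wall at small angles loses
almost nothing.

The two-dimensional conjecture has since been supported by simulations
of elliptical \cite{lb} and oval \cite{ol} billiards, and by moment
equations that assume decorrelated impacts (see the review
\cite{review}). We know of no proof for a general class of tables. In the
opposite direction, Pinto \cite{pinto} recently reported that a rough,
spinning disk with inelastic contact can settle on a circular wall that
breathes and slides, and then roll ever faster. That mechanism uses
tangential forces, which are absent from the point-particle model.

In this Letter we prove the two-dimensional conjecture for generic smooth
tables and disprove it in full generality. Both results come from the
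behaviour at high speed, where a particle can keep its energy only by
running along the wall. We first describe the model and state the
results. We then study the motion along the wall, prove the bounds, and
build the counterexample.

The table is a bounded connected domain $\Omega(t)\subset\mathbb{R}^2$.
Its wall consists of finitely many disjoint simple closed curves, with
regular parametrizations that are $C^\infty$ in both variables and
periodic in $t$. The curvature $\kappa$ is positive on focusing arcs. Let
$D(r,t)$ be smooth, periodic, positive in $\Omega(t)$, and equal near the
wall to the distance from it. For a particle with position $r$ and
velocity $v$ put
\[
w=D_t+v\cdot\nabla D,\qquad
N=-D_{tt}-2v\cdot\nabla D_t-v\cdot(\nabla^2D)v .
\]
On the wall, $w$ is the relative normal velocity. A {\it trajectory} is a
locally Lipschitz path $r(t)\in\overline{\Omega(t)}$, starting at a time
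$t_0$, whose velocity is right-continuous, has locally bounded variation,
and satisfies
\begin{equation}
dv=\nabla D\,d\mu,\qquad
w_+=-\alpha w_-\quad\mbox{whenever } D=0 .
\label{model}
\end{equation}
Here $\mu\ge0$ is a measure carried by the contact times, $w_\pm$ are
one-sided limits, and $0\le\alpha<1$.

At isolated impacts (\ref{model}) is the usual law, which conserves the
tangential velocity \cite{review}. It is also the standard formulation of
frictionless contact \cite{ballard}, and it continues the motion when
impacts accumulate in finite time (inelastic collapse). We say that the
particle {\it slides} when $D=w=0$. Trajectories exist for all
$t\ge t_0$, as checked below. Our statements concern all of them, so
uniqueness is not needed.

Call a {\it bridge} a straight segment of positive length in
$\overline{\Omega(t)}$ whose two ends are wall points with $\kappa=0$,
and which is tangent to the wall at both ends.

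\begin{theorem}
Suppose that the table has no bridge at some instant $t_1$. The following
bounds hold for all $\alpha\in[0,1)$, all trajectories and all
$t\ge t_0$, with $C$ depending only on the table and $C_\alpha$ only on
the table and $\alpha$.
\begin{itemize}
\item[(a)] If the outer wall has positive curvature at all times, then
\[
|v(t)|\le C|v(t_0)|+C_\alpha .
\]
\item[(b)] If the outer wall is not convex at $t_1$, then
\[
|v(t)|\le C|v(t_0)|+C/(1-\alpha).
\]
\end{itemize}
The tables covered contain an open and dense set in the $C^\infty$
topology.
\end{theorem}

A table with nowhere vanishing curvature has no bridge. Case (a)
therefore contains all driven ellipses, ovals of positive curvature and
circular annuli, at any driving amplitude. Its curvature condition cannot
be relaxed to $\kappa\ge0$.

\begin{theorem}
For every $\alpha_0<1$ there is a smooth, periodic, convex table with the
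following properties. Its curvature is positive except on one segment at
finitely many instants per period. There are constants $c,C>0$, a time
$t_0$ and an open set of initial conditions of infinite Lebesgue measure
such that, for every $\alpha\in[0,\alpha_0]$, all trajectories from this
set satisfy
\begin{equation}
c\le\frac{|v(t)|^4}{|v(t_0)|^4+t-t_0}\le C\qquad(t\ge t_0).
\label{growth}
\end{equation}
\end{theorem}

A convenient observable is the energy relative to the wall,
$E=1+|v+D_t\nabla D|^2$, which is comparable to $1+|v|^2$. At a contact
time without a jump, (\ref{model}) gives $w=0$. Hence
$(w_++w_-)\,d\mu=-dQ$, where the measure $Q$ puts the mass
$(1-\alpha^2)w_-^2$ at each impact. It follows that
\begin{eqnarray}
dw=-N\,dt+d\mu,\qquad d(w^2)=-2Nw\,dt-dQ,\label{normal}\\
dE=F\,dt-dQ,\qquad |F|\le C_0E,\label{energy}
\end{eqnarray}
with $C_0$ depending only on the table. Thus $E$ grows at most
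exponentially and jumps only downwards. Moreover, $|w|$ grows at a rate
at most $|N|$, and the mass of $\mu$ on an interval is at most
$2\sup|w|+\int|N|\,dt$.

These identities also give existence. Use the modified rule
$w_+=\max(-\alpha w_-,\eta)$ with $\eta>0$. At bounded speed each flight
then lasts at least a constant times $\eta$, and each impact adds at most
$\eta^2$ to $E$. So $E$ and the mass of $\mu$ stay bounded on bounded
time intervals as $\eta\to0$. Helly's theorem gives a limit that
satisfies the first equation in (\ref{model}). An impact of the limit
with $w_-<0$ is approximated by transversal impacts and inherits their
law. At a contact with $w_-=0$, the bound
$|w(t)|\le|w(t')|+\eta+\int_{t'}^t|N|$ for the approximations forces
$w_+=0$.

Let us now describe how sliding sets in.

\begin{lemma}
Let $y\ge0$ be Lipschitz on $[0,S]$, with $y'$ of bounded variation.
Suppose that $y'_+=-\alpha y'_-$ where $y=0$, and that
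$0<n_0\le-y''\le n_1$ where $y>0$. Assume
$\rho=\alpha\sqrt{n_1/n_0}<1$ and put $h=[y'_+(0)^2+2n_0y(0)]^{1/2}$.
Then $y(s)=0$ whenever $2h/[n_0(1-\rho)]\le s\le S$.
\end{lemma}

\pf{Proof} The first flight lasts at most $2h/n_0$ and ends with speed at
most $h\sqrt{n_1/n_0}$. The next one therefore starts with speed at most
$\rho h$. Summing a geometric series, we find $y=y'_+=0$ at some
$s_*\le2h/[n_0(1-\rho)]$.

Suppose that a later flight exists. By concavity it starts with a speed
$w_0>0$. By the impact law it is immediately preceded by another flight,
whose initial speed is at least $w_0$. Repeating this, we get infinitely
many flights between $s_*$ and the given one, each lasting at least
$2w_0/n_1$. This is impossible. \epf

We use two consequences of this lemma.
\begin{itemize}
\item[(S1)] A sliding particle keeps sliding as long as $N>0$. It then
moves as a frictionless bead on the wall, and
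$N=\kappa|v|^2+O(1+|v|)$.
\item[(S2)] Let the outer wall have positive curvature at $t_1$, and let
$\alpha\le\alpha_0<1$. There is $\varepsilon>0$, depending only on the
table, $t_1$ and $\alpha_0$, with the following property. Suppose that, at
a time within $\varepsilon$ of $t_1$, the particle is within
$\varepsilon$ of that wall, with speed $V>1/\varepsilon$ and
$|w|<\varepsilon V$. Then it slides after a time less than $1/V$, and its
velocity has changed by less than $V/2$.
\end{itemize}
For (S1), apply Lemma 1 with $y=D$ and $h=0$ on an interval so short that
$N$ is nearly constant. For (S2), rescale time by $V$ and consider an
interval of rescaled length $S<1$. By (\ref{normal}) and (\ref{energy}),
$v/V$ changes there by $O(\varepsilon+S)$. Hence
$N/V^2=\kappa+O(\varepsilon+S)$, with $\kappa$ taken at the initially
nearest wall point. Choose $S$ and then $\varepsilon$ small, and apply
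Lemma 1.

We next study the bead. Parametrize the outer wall counterclockwise by
$\gamma(\theta,t)$, $\theta\in\mathbb{R}/\mathbb{Z}$, with
$|\gamma_\theta|$ equal to the perimeter $L(t)$. Write
$A=\gamma_\theta\cdot\gamma_t$, and let $\langle\cdot\rangle$ denote the
mean over the angle. The Lagrangian
$\frac12|\gamma_\theta\dot\theta+\gamma_t|^2$ gives
\[
\frac{d}{dt}\left(L^2\dot\theta+\langle A\rangle\right)
=\frac12\partial_\theta|\gamma_t|^2-\partial_t(A-\langle A\rangle),
\]
and the right side has zero mean. Define
\begin{equation}
\sigma=\int_0^t\frac{dt}{L^2},\qquad
\beta=\int_0^t\frac{\langle A\rangle}{L^2}\,dt,\qquad
\varphi=\theta+\beta-c_0\sigma,
\label{angle}
\end{equation}
where the constant $c_0$ makes $\beta-c_0\sigma$ periodic. Then
\begin{equation}
\frac{d\varphi}{d\sigma}=I=L^2\dot\theta+\langle A\rangle-c_0,\qquad
\frac{dI}{d\sigma}=-U_\varphi(\varphi,\sigma),
\label{bead}
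\end{equation}
with $U$ smooth, periodic in both variables, and $\langle U\rangle=0$.
Note that $|I|=L|v|+O(1)$. Equation (\ref{bead}) is of pendulum type, and
the boundedness of its solutions is known from the work of Moser, Levi
\cite{levi} and You \cite{you}. We include the short argument for the
form we need.

\begin{lemma}
(i) The oscillation of $I$ along a solution of (\ref{bead}) is bounded by
a constant independent of the solution. (ii) For $|I|\ge1$ there is a
smooth function $K(\varphi,I,\sigma)$, periodic in $\varphi$ and
$\sigma$, such that $K=I^2/2+O(1)$, $K_I=I+O(I^{-2})$, and
$dK/d\sigma=O(|I|^{-3})$ along (\ref{bead}).
\end{lemma}

\pf{Proof} (i) Let $\sigma_0$ be the period, and take $|I_0|$ large with
$I_0\sigma_0\in\mathbb{Z}$. The variables $\psi=\varphi-I_0\sigma$ and
$J=I-I_0+U/I_0$ obey
\[
\psi'=J-U/I_0,\qquad J'=[(J-U/I_0)U_\varphi+U_\sigma]/I_0 .
\]
As $|I_0|\to\infty$, the period map on $|J|\le1$ tends in every $C^k$
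norm to $(\psi,J)\mapsto(\psi+\sigma_0J,J)$. It has the intersection
property, because (\ref{bead}) is Hamiltonian on the cylinder. Moser's
theorem \cite{moser} states that a map with this property, close enough
to an integrable twist in a sufficiently high $C^k$ norm, has an
invariant curve encircling the annulus. We obtain such curves with
bounded spacing at all large $|I|$, and each solution is trapped between
two consecutive ones.

(ii) Define periodic functions by
\[
\partial_\varphi U_1=U_\sigma,\qquad
\partial_\varphi U_2=\partial_\sigma U_1,\qquad
\partial_\varphi U_3=\partial_\sigma U_2-U_1U_\varphi,
\]
with $\langle U_1\rangle=\langle U_3\rangle=0$ and
$\langle U_2\rangle=-\langle U^2\rangle/2$. The third equation is
solvable because
$\langle U_1U_\varphi\rangle=-\langle UU_\sigma\rangle$. Differentiation
shows that $K=I^2/2+U-U_1/I+U_2/I^2-U_3/I^3$ has the stated
properties. \epf

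To prove Theorem 1, rescale time so that the period is one. Say that a
trajectory has a {\it record} at time $t\ge t_0+2$ if
$E(t)=\max_{[t-2,t]}E$. The next lemma shows that a high record forces
motion along the wall.

\begin{lemma}
Suppose that there is no bridge at $t_1$. Consider trajectories with
coefficients $\alpha_k$ and records $E_k$ at times $t_k^*$, such that
$\lambda_k=(1-\alpha_k)\sqrt{E_k}\to\infty$. Then the outer wall is
convex at $t_1$. Moreover, along a subsequence there are times in
$[t_k^*-2,t_k^*-1/2]$, tending to $t_1$ modulo one, at which the distance
to the outer wall and $w/|v|$ both tend to zero.
\end{lemma}

\pf{Proof} By (\ref{energy}), on $(t_k^*-2,t_k^*]$ we have
$e^{-2C_0}E_k\le E\le E_k$, and $Q$ has mass at most $2C_0E_k$. Take a
time in $[t_k^*-2,t_k^*-1]$ congruent to $t_1$. Starting there, lay down
$\lceil\lambda_k^{1/3}/(1-\alpha_k)\rceil$ consecutive intervals of
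length $\lambda_k^{1/3}E_k^{-1/2}$. Their total length tends to zero, and
on one of them
\begin{equation}
\sum w_-^2\le2C_0\lambda_k^{-1/3}E_k=o(E_k).
\label{small}
\end{equation}
Let $t_k'$ be its midpoint, $V_k=E(t_k')^{1/2}$ and
$R_k(s)=r(t_k'+s/V_k)$. The rescaled intervals exhaust $\mathbb{R}$. On
them $|R_k'|\to1$ by (\ref{energy}) and (\ref{small}), and the rescaled
reaction measures are locally bounded by (\ref{normal}).

By Helly's theorem a subsequence converges, locally uniformly and with
derivatives almost everywhere, to a unit-speed path $R$ in
$\overline{\Omega(t_1)}$. It satisfies $dR'=\nabla D\,dm$, with $m\ge0$
carried by the contact set. A jump of $R'$ conserves both the speed and
the tangential component, so it would be a transversal reflection. The
approximating paths would then have impacts with $|w_-|/V_k$ bounded
below, contrary to (\ref{small}). Thus $R$ is $C^1$ and $m$ has no atoms.

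Put $y=D(R,t_1)\ge0$. At each contact $y'=0$. Also $dy'=-n\,ds+dm$, where
$n$ is continuous and equals $\kappa$ at contacts. Near a contact with
$\kappa<0$ the function $y$ is strictly convex, so that contact is
isolated and lies outside the support of $m$. Therefore $\kappa\ge0$ on
this support.

The support is unbounded in both directions, since the table contains no
half-line. On a gap in the support, $R$ is a straight segment tangent to
the wall at both ends, and $y''=-n$. The condition $y\ge0$ then forces
$\kappa\le0$ at both ends. The segment would be a bridge, so there are no
gaps.

Hence $R$ runs around one component of the wall, and $\kappa\ge0$ on all
of it. An inner component has total curvature $-2\pi$, so this is the
outer wall, and it is convex. The required times are $t_k'+s/V_k$, for
any $s$ with $R_k'(s)\to R'(s)$. \epf

\pf{Proof of Theorem 1} Let $E_1\ge2e^{2C_0}E(t_0)$. If $E$ ever exceeds
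$E_1$, then by (\ref{energy}) it has a record equal to $E_1$ at the time
$t^*=\inf\{t:E(t)>E_1\}$. In case (b), Lemma 3 bounds all records by a
constant times $(1-\alpha)^{-2}$, which proves the claim.

In case (a), fix $\alpha$. By Lemma 3 and (S2) there is $E_*(\alpha)$
such that a record $E_1\ge E_*$ at $t^*$ forces sliding on the outer wall
at some time in $[t^*-2,t^*]$. At that time $E$ is comparable to $E_1$.
Enlarge $E_*$ if necessary. By Lemma 2(i), the bead started from this
state has a speed comparable to $\sqrt{E_1}$ for ever, and so it always
has $N>0$. By (S1) the particle follows it. The choice
$E_1=\max(E_*,2e^{2C_0}E(t_0))$ proves (a).

Finally, call a shape regular if the zeros of $\kappa$ are simple and the
tangent lines at them are pairwise distinct. A regular shape has no
bridge, and regularity is an open condition. It is also dense: Thom's
transversality theorem makes the zeros simple, and small translations of
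short arcs around them separate the finitely many tangents.

The tables that satisfy (a) or (b) and have a regular shape at $t_1$ thus
form an open set. To see that it is dense, take any table. If $\kappa>0$
on its outer wall at all times, make the shape regular at one instant.
Otherwise a small perturbation gives $\kappa<0$ somewhere on the outer
wall at some instant, and a second one makes the shape regular at that
instant. \epf

Let us now turn to Theorem 2. We shall let a piece of the wall flatten
for an instant, so that the sliding particle may take off and land again.
The flight changes $K$ by an amount of order $V^{-2}$, where $V$ is the
speed, whereas sliding changes it by only $O(V^{-3})$ per period. We must
make the change positive on average over the arrival phase, and then
force every trajectory to sample that average.

We begin with the function that will bound the gain from below. Let
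$q(\tau)=\tau^2-4\tau+2$. Its minimum is $-2$ and its roots are
$\tau_\pm=2\pm\sqrt2$. For a phase $T\le4$ and $s\ge0$ put
\[
f(s)=(T+s)^2e^{-s},\qquad\mbox{so that}\qquad f''(s)=e^{-s}q(T+s).
\]
Set $s_\pm=\max(0,\tau_\pm-T)$. Then $f''$ is negative on $(s_-,s_+)$ and
positive on $[0,s_-)$ and $(s_+,\infty)$. For $s\ge s_-$ let
$Z(s)=f(s_-)+f'(s_-)(s-s_-)-f(s)$, and for $0\le\delta<1$ define
\begin{eqnarray}
G_\delta(T)&=&\int_{s_-}^{s_+}\left[Z+\delta(s-s_-)^2\right]f''\,ds
\nonumber\\
&&+\int_{s_+}^{\infty}\max\left(0,Z-\delta(s-s_-)^2\right)f''\,ds .
\label{gain}
\end{eqnarray}
For $\delta>0$ this is a continuous function of $T$.

\begin{lemma}
If $\delta>0$ is small enough, then
$\int_{\log\delta}^4G_\delta(T)\,dT>0$.
\end{lemma}

\pf{Proof} We have $G_0=\int_{s_-}^\infty\max(0,Z)f''\,ds$, which
vanishes for $T\ge\tau_+$. Let $T<\tau_+$. Since $Z''=-f''$, the function
$Z$ is positive on $(s_-,s_+]$ and strictly concave afterwards. If it has
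a zero $s_0>s_+$, then
\[
G_0=-\int_{s_-}^{s_0}ZZ''\,ds=\int_{s_-}^{s_0}(Z')^2\,ds>0 .
\]
Otherwise $Z$ stays positive, which requires $f'(s_-)\ge0$. Integration
by parts then gives
\[
G_0=\int_{s_-}^\infty Z''f\,ds
=f(s_-)f'(s_-)+\int_{s_-}^\infty(f')^2\,ds>0 .
\]
As $\delta\to0$, $G_\delta\to G_0$ pointwise by monotone convergence. The
second integral in (\ref{gain}) is nonnegative, and the first is at least
$-Ce^T$ uniformly in $\delta$. Fatou's lemma finishes the proof. \epf

Fix such a $\delta$, and write ${\cal T}=[\log\delta,4]$. Let $\ell$ be a
large length, to be chosen in Lemma 5. Take a smooth function $g_0$ on
$[-2,\ell+2]$ that vanishes on $[0,\ell]$ and has $g_0''>0$ elsewhere,
with $g_0''$ strictly decreasing on $[-1,0]$ and $|g_0'|\le1/4$. Complete
its graph to a smooth closed convex curve that has positive curvature off
the flat segment.

Let $\chi$ be a smooth cutoff, supported in $(-2,\ell+2)$ and equal to
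one on $[-1,\ell+1]$. Let $b(t)$ be smooth, of period one, positive off
the integers, and equal to $t^2$ near zero. Move the graph to
\[
g(x,t)=g_0(x)+b(t)\chi(x)(e^{-x}+\delta).
\]
If $\sup b$ is small, then $|g_x|\le1/2$, and the curvature is positive
except on $0\le x\le\ell$ at integer times. Put $\theta=0$ at $x=0$, and
let $L_0=L(0)$.

Finally, rotate the whole table rigidly by an angle $\Theta(t)$. This
angle is smooth, has an integer period $M$, and is constant near each
integer. Both $M$ and $\Theta$ will be chosen last. All error terms below
refer to $V\to\infty$ with the table fixed, and are uniform in the phase
and in $\alpha\le\alpha_0$.

Consider a particle sliding counterclockwise with $I=L_0V+O(1)$. By (S1),
for large $V$ it can leave the wall only over $-1\le x\le\ell+1$ and in a
small fixed neighbourhood of an integer time. Shift that time to zero and
use the frame of the table, which is not rotating then. Let $u=\dot x$,
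and let $y\ge0$ be the height of the particle above the graph. Writing
the reaction as $(-g_x,1)\,d\nu$, we obtain exactly
\begin{eqnarray}
du=-g_x\,d\nu,\qquad d\dot y=-{\cal N}\,dt+(1+g_x^2)\,d\nu,
\label{graph}\\
{\cal N}=g_{xx}u^2+2g_{xt}u+g_{tt}=u^2g_0''(x)+e^{-x}q(ut)+2\delta .
\label{force}
\end{eqnarray}
At contacts $\dot y_+=-\alpha\dot y_-$, and during sliding ${\cal N}$ is
a positive multiple of $N$.

Define $x_V\in(-1,0)$ by $V^2g_0''(x_V)=24$, so that $x_V\to0$. Since
$u\ge V/2$ during sliding, we have ${\cal N}\ge6-2e>0$ on $[-1,x_V]$. By
(\ref{force}), take-off therefore requires
\[
x_V<x\le\log(1/\delta),\qquad\tau_-<ut<\tau_+ .
\]
Assign to each passage over the graph the phase $T=Vt_e$, where $t_e$ is
the time at which $x=x_V$. For bounded $T$, a sliding particle has
$u/V\to1$ on $[x_V,\ell]$, and so $T=ut-x+o(1)$. Hence only passages with
$T\in{\cal T}$ can leave the wall. Off the wall we define $\theta$, $I$
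and $K$ as those of the bead with the same $x$, $u$ and $t$. The relation
$d\varphi/d\sigma=I$ then remains valid.

\begin{lemma}
Let $\ell$ be large enough, depending only on $\delta$ and $\alpha_0$.
For large $V$, in every passage with $T\in{\cal T}$ the particle slides
again before $x=\ell$, at a point beyond $x=\log(1/\delta)$. The change
of $K$ up to that point satisfies
\begin{equation}
G_\delta(T)-o(1)\le\frac{V^2}{L_0^2}\,\Delta K\le C .
\label{kick}
\end{equation}
\end{lemma}

\pf{Proof} Put $s=V(t-t_e)\in[0,\ell-1]$ and $z=V^2y$, so that
$z(0)=z'(0)=0$. From (\ref{graph}) and the impact law, as in
(\ref{normal}),
\begin{eqnarray}
dz'\ge-{\cal N}\,ds,\qquad
|z'(s)|\le|z'(\tilde s)|+\int_{\tilde s}^s|{\cal N}|\quad(\tilde s<s),
\label{zeq}\\
du=-\frac{g_x}{V(1+g_x^2)}\,({\cal N}\,ds+dz').\label{ueq}
\end{eqnarray}
As long as $|u/V-1|\le1/\ell$, the particle stays over $[x_V,\ell]$.
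There $V^2g_0''\le24$ and $V^2|g_0'|\le24|x_V|$, so ${\cal N}=O(1)$ and
$g_x=O(V^{-2})$. By (\ref{zeq}) the total variation of $z'$ is $O(1)$,
and by (\ref{ueq}) $u$ changes by $O(V^{-3})$. Thus $u/V=1+o(1)$ and
$x=s+o(1)$ on the whole interval. Consequently
\begin{equation}
V^2g_x=-f+o(1),\qquad{\cal N}=f''+2\delta+u^2g_0''+o(1).
\label{limit}
\end{equation}
The term $u^2g_0''$ is nonnegative and bounded, and it vanishes after an
initial interval of length $o(1)$.

Choose $0<n_0<2\delta<n_1$ with $\alpha_0^2n_1<n_0$. Since $f''\to0$ as
$s\to\infty$, uniformly on ${\cal T}$, there is $S_1$ independent of
$\ell$ such that $n_0\le{\cal N}\le n_1$ on $[S_1,\ell-1]$ for large $V$.
By (\ref{zeq}), $z(S_1)$ and $z'(S_1)$ are bounded independently of
$\ell$. Lemma 1 then gives $S_2$, depending only on $\delta$ and
$\alpha_0$, such that $z=0$ on $[S_2,\ell-1]$. We fix $\ell$ so that
$\ell-2$ exceeds $S_2$ and $\log(1/\delta)$, and so that both integrands
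in (\ref{gain}) are supported in $[0,\ell-2]$ for all $T\in{\cal T}$.
This is possible because $Z$ grows at most linearly.

Equation (\ref{ueq}) without the term $dz'$ is the bead equation. By
Lemma 2(ii) that part contributes $O(V^{-4})$ to $\Delta K$. Moreover
$\partial I/\partial u=L\sqrt{1+g_x^2}$, so
$\partial K/\partial u=L_0^2V(1+o(1))$, also across the jumps of $u$. The
chain rule and two integrations by parts give
\begin{equation}
\frac{V^2}{L_0^2}\,\Delta K=\int_0^{\ell-1}f\,dz'+o(1)
=\int_0^{\ell-1}zf''\,ds+o(1).
\label{deltaK}
\end{equation}
This proves the upper bound.

For the lower bound, note that ${\cal N}>0$ on $[0,s_-)$, so $z=z'=0$ on
$[0,s_-]$. Integrating the two inequalities in (\ref{zeq}) from $s_-$ and
using (\ref{limit}), we get
\begin{eqnarray*}
z\ge Z-\delta(s-s_-)^2-o(1)\qquad(s_-\le s\le\ell-1),\\
z\le Z+\delta(s-s_-)^2+o(1)\qquad(s_-\le s\le s_+).
\end{eqnarray*}
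In (\ref{deltaK}), use the second estimate on $(s_-,s_+)$, where $f''<0$.
Beyond $s_+$, use the first estimate together with $z\ge0$. The result is
(\ref{kick}). \epf

A positive mean gain is not yet enough, since a trajectory might lock
onto unfavourable phases. The rotation prevents this. Turning a hoop
shifts the phase of a fast bead by an amount independent of its speed,
the Hannay angle \cite{hannay}. We choose shifts that are quadratic in
time, which no value of the speed can cancel.

\medskip
\pf{Proof of Theorem 2} By Lemma 4 there is a continuous, compactly
supported function $G$ with positive integral, such that $G\le G_\delta$
on ${\cal T}$ and $G\le0$ elsewhere. The continuous periodic function
\[
\Psi(\theta)=\sum_{k\in\mathbb{Z}}G(L_0(k-\theta))
\]
has positive mean, and it does not depend on $M$ or $\Theta$. Choose $M$
so that
\begin{equation}
\sum_{j=0}^{M-1}\Psi(a_0+a_1j+\sqrt2\,j^2)\ge2\qquad
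\mbox{for all real } a_0,a_1 .
\label{weyl}
\end{equation}
Such an $M$ exists by Weyl's differencing argument \cite{weyl}. Indeed,
for each integer $k\ne0$,
\[
\Bigl|\sum_{j=0}^{M-1}e^{2\pi ik(a_0+a_1j+\sqrt2j^2)}\Bigr|^2
\le\sum_{|l|<M}\min\Bigl(M,\frac{1}{|\sin(2\pi\sqrt2\,kl)|}\Bigr).
\]
The right side does not depend on $a_0$ or $a_1$. It is $o(M^2)$ because
the multiples of $2\sqrt2\,k$ are equidistributed modulo one.
Approximating $\Psi$ by trigonometric polynomials shows that the sum in
(\ref{weyl}) is $M\langle\Psi\rangle+o(M)$, uniformly in $a_0$ and $a_1$.

The rotation leaves $L$ unchanged and adds $2|\Omega(t)|\dot\Theta$ to
$\langle A\rangle$, where $|\Omega(t)|$ is the area. On each of the first
$M-1$ unit intervals, take $\dot\Theta$ to be a multiple of a nonnegative
bump function. By (\ref{angle}), the multiples can be chosen so that
\[
\beta(j)=-\sqrt2\,j^2\qquad(j=0,\ldots,M-1).
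\]
Use the last unit interval to return $\Theta$ to its initial value. The
table is now fixed.

Suppose that the particle slides at $t=-1/4$ with $I=L_0V$ large and
positive, and follow it to $t=M-1/4$. Apply Lemmas 2(ii) and 5 in turn to
the sliding stretches and to the boundedly many passages with
$T\in{\cal T}$. In total $K$ changes by $O(V^{-2})$. Hence
$I=L_0V+O(1/V)$ throughout, which justifies each application, and the
particle slides at the end of the period.

Since $L$ has period one, $\sigma(j)=j\sigma(1)$. Integrating
$d\varphi/d\sigma=I$ and using (\ref{angle}), we find numbers $a_0,a_1$
such that
\[
\theta(j)=a_0+a_1j+\sqrt2\,j^2+o(1)\qquad(j=0,\ldots,M-1).
\]
For $t-j=O(1/V)$ we have $\dot\theta=(V/L_0)(1+o(1))$. The bounded phases
of the passages near time $j$ are therefore $L_0(k-\theta(j))+o(1)$, with
$k\in\mathbb{Z}$. Sliding contributes only $O(V^{-3})$ to the change of
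$K$. Summing (\ref{kick}) and using (\ref{weyl}), we conclude that for
large $V$ the change over the whole period obeys
\[
L_0^2V^{-2}\le\Delta K\le CV^{-2}.
\]

In particular $K$ increases, so the argument applies to every later
period. Since $K=L_0^2V^2/2+O(1)$, the increment of $K^2$ per period lies
between two positive constants. This gives (\ref{growth}) for sliding
initial data.

Lastly, take $t_0=-1/2$, when the curvature is positive. Consider the
interior initial conditions close enough to the wall, with direction
close enough to the counterclockwise tangent and with large enough speed.
They form an open set of infinite measure. By (S2), (S1) and Lemma 2(i),
all of them slide counterclockwise at $t=-1/4$, with a speed comparable
to the initial one. \epf

Let us discuss the scope of these results. Theorem 1 bounds individual
trajectories, and in particular all orbits of the usual collision map. It
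does not determine the exponent of the mean saturation speed, for which
$-1/2$ is predicted \cite{leonel,review}. In case (a) no plateau can be
common to all initial conditions. By (S2) and Lemma 2(i), fast and nearly
tangential particles keep a fixed fraction of their initial speed for
ever.

The trajectories of Theorem 2 pass through inelastic collapse, so they
are invisible to a collision map that stops there. Their acceleration
depends on the vanishing of the curvature. Replacing $b$ by
$b+\varepsilon$, with any small $\varepsilon>0$, makes all trajectories
bounded by Theorem 1(a). This recalls Mather's theorem that a single
point of zero curvature destroys the caustics of a static convex billiard
\cite{mather}. Our table depends on $\alpha_0$ and is not analytic. We do
not know whether either restriction can be removed.

In summary, inelastic collisions suppress FA for every trajectory in an
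open and dense set of smooth, periodically driven planar billiards,
including all ovals of positive curvature. They do not suppress it in all
such billiards. For every restitution coefficient below one, even for
completely inelastic collisions, there is a smooth convex table in which
the energy of an open set of trajectories grows as $t^{1/2}$.

\end{document}
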